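\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{CP Asymmetries in Strange Baryon Decays\\
at the Per-Mille Level and Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperon pairs from $J/\psi$ decays have tested CP invariance with errors of
several per mille. We show that existing data imply much stronger limits.
CPT invariance and unitarity fix the asymmetry in $\Xi\to\Lambda\pi$ through
the squares of two $T$-odd parameters, up to a radiative remainder that we
bound. The BESIII values of these parameters give
$-2.9\cdot10^{-4}<A_{\rm CP}^{\Xi^-}<3.4\cdot10^{-4}$ at 95\% confidence, an
interval thirty times narrower than the direct one. This splits the sum
measured by HyperCP and gives $|A_{\rm CP}^{\Lambda}|<1.4\cdot10^{-3}$, six
times tighter than the best direct measurement. No calculated $\Lambda\pi$
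phase shift and no kaon constraint is used. These numbers neglect CP violation
in radiative decays. With arbitrary CP violation in $\Xi^-\to\Sigma^-\gamma$,
and re-scattering estimated from chiral symmetry, the two limits become
$1.3\cdot10^{-3}$ and $2.3\cdot10^{-3}$. We also give a triple product that
measures the required parameters for any $J/\psi$ polarization.
\end{abstract}

\maketitle

\section{The landscape}
\label{sec:land}

CP violation (CPV) was discovered in $K_L$ decays in 1964 \cite{CRONIN}.
Direct CPV is established in the same system, with
${\rm Re}(\epsilon'/\epsilon)=(1.66\pm0.23)\cdot10^{-3}$ \cite{PDG}. For
baryons it took until 2025, when LHCb observed CPV in
$\Lambda_b^0\to pK^-\pi^+\pi^-$ \cite{LHCB}. Strange baryons have shown no
signal so far.

A hyperon decay $Y\to X\pi$ has the amplitude $S+P\,\bm\sigma\cdot\bm n$, where
$\bm n$ is the direction of $X$. The decay parameters are \cite{LY}
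\begin{equation}
\alpha+i\beta=\frac{2S^*P}{|S|^2+|P|^2},\qquad
\gamma=\frac{|S|^2-|P|^2}{|S|^2+|P|^2},
\end{equation}
and the angle $\phi$ is defined by $\gamma+i\beta=\sqrt{1-\alpha^2}\,e^{i\phi}$.
Bars denote the antihyperon. CP invariance requires $\bar\alpha=-\alpha$ and
$\bar\phi=-\phi$. The standard observable is
\begin{equation}
A_{\rm CP}=\frac{\alpha+\bar\alpha}{\alpha-\bar\alpha}.
\end{equation}
For $\Lambda\to p\pi^-$ the Standard Model (SM) gives
$|A^\Lambda_{\rm CP}|\lesssim3\cdot10^{-5}$. New chromomagnetic operators could
raise this to about $7\cdot10^{-4}$ \cite{SALONE,VALENCIA}.

In 2017 Bigi, Kang and Li \cite{BKL} proposed a triple-product asymmetry
${\cal A}_T$ in $J/\psi\to Y\bar Y$. For $10^{10}$ $J/\psi$ they estimated
sensitivities of $6\cdot10^{-4}$ with $\Lambda$ pairs and $10^{-3}$ with $\Xi^-$
pairs. They also asked how one could tell CPV in the $\Xi$ decay from CPV in the
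$\Lambda$ decay that follows it.

That sample now exists, and it has been analyzed with complete angular
distributions \cite{FK,PEROTTI,AK}. The present situation is as follows.
\begin{itemize}
\item For $\Xi\to\Lambda\pi$ BESIII finds \cite{BESXM,BESX0}
\begin{align}
A^{\Xi^-}_{\rm CP}&=(-7.8\pm4.8\pm0.8)\cdot10^{-3},\label{eq:dirXi}\\
A^{\Xi^0}_{\rm CP}&=(-5.4\pm6.5\pm3.1)\cdot10^{-3}.
\end{align}
\item The best single result for $\Lambda\to p\pi^-$ is \cite{BESXM}
\begin{equation}
A^{\Lambda}_{\rm CP}=(-2.9\pm4.3\pm0.7)\cdot10^{-3}.\label{eq:dirL}
\end{equation}
Two other samples give $(-2.5\pm4.6\pm1.2)\cdot10^{-3}$ \cite{BESL} and
$(6.9\pm5.8\pm1.8)\cdot10^{-3}$ \cite{BESX0}. Treated as independent, the three
average to $(-0.6\pm2.8)\cdot10^{-3}$.
\item HyperCP reached a higher precision, but only for the whole chain
$\Xi^-\to\Lambda\pi^-\to p\pi^-\pi^-$ \cite{HYPER}:
\begin{align}
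A_{\Xi\Lambda}&\equiv
\frac{\alpha_\Xi\alpha_\Lambda-\bar\alpha_\Xi\bar\alpha_\Lambda}
     {\alpha_\Xi\alpha_\Lambda+\bar\alpha_\Xi\bar\alpha_\Lambda}\nonumber\\
&=(0.0\pm5.1\pm4.4)\cdot10^{-4}.\label{eq:hyper}
\end{align}
This result alone allows large asymmetries of opposite sign in the two steps.
\end{itemize}

The closest earlier work is the relation of Donoghue, He and Pakvasa
\cite{DHP},
\begin{equation}
A_{\rm CP}\simeq-\tan\delta\,\tan\xi ,\label{eq:DHP}
\end{equation}
where $\delta$ and $\xi$ are the strong and weak phase differences between the
$P$ and $S$ waves. It is an old expectation that small $\Lambda\pi$ phases
suppress $A^\Xi_{\rm CP}$, so that the $\Lambda$ dominates Eq.~\eqref{eq:hyper}
\cite{LWS,SALONE}. However, calculations of $\delta$ range from $-1.7^\circ$
\cite{LWS} to $8.8^\circ$ \cite{HUANG}, and this expectation does not provide a
limit. The fit of Ref.~\cite{BESXM} treats $\alpha,\bar\alpha,\phi,\bar\phi$ as
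four independent parameters.

Here we turn the expectation into separate limits on the $\Xi$ and $\Lambda$
asymmetries; they are collected in Table~\ref{tab:res}. Two steps are needed
beyond Eq.~\eqref{eq:DHP}. First, that equation has corrections which do not
vanish with $\delta$, and they must be bounded. Second, the data lie near
$\delta=\xi=0$, where linear error propagation fails, so the confidence level
has to be proved in another way.

\section{CP asymmetries from pairs of strange baryons}

\subsection{First steps: which triple products work}
\label{sec:triple}

If $J/\psi\to Y\bar Y$ conserves CP, the pair is a spin triplet. For a fixed
direction of $Y$ and any $J/\psi$ polarization its density matrix is
\begin{equation}
\rho=\tfrac14\big[1+\bm\Pi\cdot(\bm\sigma+\bar{\bm\sigma})
+C_{ij}\sigma_i\bar\sigma_j\big].
\end{equation}
Triplet states are symmetric under exchange of the spins and have
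$\bm\sigma\cdot\bar{\bm\sigma}=1$. Hence $C_{ij}=C_{ji}$ and ${\rm tr}\,C=1$.

All rest frames are reached by successive boosts without rotation, and the
averages below refer to full acceptance. A hyperon of polarization $\bm\Pi$
decays with the distribution $u_0+\bm\Pi\cdot\bm u$. If only $\bm n$ is
recorded, then $u_0=1$ and $\bm u=\alpha\bm n$. For the chain
$\Xi\to\Lambda\pi$, $\Lambda\to p\pi^-$ let $\bm p$ be the proton direction in
the $\Lambda$ frame, and $\bm p_\perp=\bm p-(\bm n\cdot\bm p)\bm n$. The
Lee--Yang formula for the $\Lambda$ polarization \cite{LY,PDG} gives
\begin{align}
u_0&=1+\alpha\alpha_\Lambda\,\bm n\cdot\bm p,\nonumber\\
\bm u&=\alpha\bm n+\alpha_\Lambda\big[(\bm n\cdot\bm p)\bm n
+\gamma\bm p_\perp+\beta\,\bm n\times\bm p\big].
\end{align}
The pair decays according to
\begin{equation}
W=u_0\bar u_0+\bm\Pi\cdot(\bm u\,\bar u_0+u_0\bar{\bm u})
+u_iC_{ij}\bar u_j .\label{eq:W}
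\end{equation}

The asymmetry ${\cal A}_T$ of Ref.~\cite{BKL} counts the sign of
\begin{equation}
C_T=(\bm p_X\times\bm p_\pi)\cdot\bm p_{\bar X}
=-q^2\,\bm p_Y\cdot(\bm n\times\bar{\bm n}).
\end{equation}
The momenta are taken in the $J/\psi$ frame, and $q$ is the decay momentum in
the $Y$ frame. The second form follows from $\bm p_\pi=\bm p_Y-\bm p_X$ and the
boost invariance of transverse momenta.

An odd function of $C_T$ changes sign under $\bm n\to-\bm n$, under
$\bar{\bm n}\to-\bar{\bm n}$, and under $\bm n\leftrightarrow\bar{\bm n}$. Each
term of Eq.~\eqref{eq:W} with $u_0=1$ and $\bm u=\alpha\bm n$ is invariant under
one of these maps; for the last term this uses $C_{ij}=C_{ji}$. Therefore
\begin{equation}
{\cal A}_T=0\quad\hbox{for all }\alpha,\bar\alpha,\phi,\bar\phi ,
\end{equation}
also after a cut on $|C_T|$. The sensitivities of Ref.~\cite{BKL} thus do not
apply to CPV in the hyperon decays. This agrees with the known role of this
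correlation as a probe of CPV in the production \cite{HMM,WHITE}.

For $\Xi$ pairs a different triple product does probe the decay. Define
\begin{equation}
T=(\bm n\times\bm p)\cdot\bar{\bm p},\qquad
U=\bm p_\perp\cdot\bar{\bm p}.
\end{equation}
Let $[\,\cdot\,]$ be the uniform average over $\bm n$ and $\bm p$. For a vector
$\bm V$ built from them, isotropy gives $[\bm Vu_0]=0$ and
$[V_iu_j]=\frac13\delta_{ij}[\bm V\cdot\bm u]$. For
$\bm V=\bm n\times\bm p$, $\bm p_\perp$ and $\bm p$ the values of
$[\bm V\cdot\bm u]$ are $\frac23\alpha_\Lambda\beta$,
$\frac23\alpha_\Lambda\gamma$ and $\frac13\alpha_\Lambda(1+2\gamma)$. The event
averages are then
\begin{equation}
\langle U\rangle+i\langle T\rangle=
\frac{2}{81}\,\alpha_\Lambda\bar\alpha_\Lambda(1+2\bar\gamma)
(\gamma+i\beta)\,{\rm tr}\,C ,\label{eq:mom}
\end{equation}
and so
\begin{equation}
\tan\phi=\langle T\rangle/\langle U\rangle .\label{eq:ratio}
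\end{equation}
Exchanging the two sides gives $\bar\phi$. Triple products for $\beta$ go back
to Ref.~\cite{DHV}, and Ref.~\cite{AK} showed that spin correlations are enough
to measure it. The form \eqref{eq:ratio} needs neither $\alpha_\Lambda$ nor any
production parameter.

\subsection{Beyond first steps: CPT invariance and unitarity}
\label{sec:sum}

We now show that $\phi$ and $\bar\phi$ control $A^\Xi_{\rm CP}$. Parameters
without a label refer to the $\Xi$. It is convenient to use
\begin{equation}
a={\rm artanh}\,A_{\rm CP}=\tfrac12\ln(-\alpha/\bar\alpha).
\end{equation}
Within the limits derived below, $a$ and $A_{\rm CP}$ differ by less than
$10^{-8}$. The logarithm of $\alpha^2(1+\beta^2/\alpha^2)=1-\gamma^2$ gives the
identity
\begin{equation}
a_\Xi=\bar g-g+R,\label{eq:id}
\end{equation}
where
\begin{equation}
g=\frac14\ln\Big(1+\frac{\beta^2}{\alpha^2}\Big),\qquad
R=\frac14\ln\frac{1-\gamma^2}{1-\bar\gamma^2}.
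\end{equation}
One has $\sqrt{1-\gamma^2}=1/\cosh\ln|S/P|$, and the slope of $\ln\cosh$ lies
between $-1$ and $1$. Thus
\begin{equation}
|R|\le\frac12\sum_{L=S,P}\Big|\ln|\bar L/L|\Big| .\label{eq:R0}
\end{equation}

The right-hand side is restricted by the usual CPT argument \cite{WOLF}, applied
to each parity separately. We work to first order in an arbitrary hermitian,
CPT-invariant $\Delta S=1$ interaction $H$. Let
$M_f=\langle f,{\rm out}|H|\Xi\rangle$, normalized so that $|M_f|^2$ is a
branching ratio. CPT exchanges in and out states. Up to a phase convention,
\begin{equation}
\bar M_{\bar f}=\langle f,{\rm in}|H|\Xi\rangle^*
=\sum_{f'}{\cal S}_{f'f}\,M_{f'}^* ,\label{eq:CPT}
\end{equation}
where ${\cal S}$ is the strong and electromagnetic scattering matrix. It is
unitary and conserves parity. Equation~\eqref{eq:CPT} therefore holds separately
for $J^P=\frac12^-$, which contains the $\Lambda\pi$ $S$ wave, and for
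$J^P=\frac12^+$, which contains the $P$ wave.

In each sector $\Lambda\pi$ is the \emph{only open hadronic channel}. The lowest
$\Sigma\pi$ thresholds are 1332 MeV for charge $-1$ and 1328 MeV for charge $0$,
while $M(\Xi^-)=1322$ MeV and $M(\Xi^0)=1315$ MeV. The other channels coupled by
${\cal S}$ are radiative. Soft photons factorize and are counted with
$\Lambda\pi$.

Let $b_L$ be the total branching ratio into the other channels of sector $L$,
and write $|{\cal S}_{\Lambda\pi,\Lambda\pi}|^2=1-4t_L^2$. Equation
\eqref{eq:CPT} has two consequences.
\begin{itemize}
\item It preserves the norm of the vector of amplitudes, so
\begin{equation}
|\bar L|^2-|L|^2=b_L-\bar b_L .\label{eq:norm}
\end{equation}
\item The off-diagonal entries of the $\Lambda\pi$ column have norm $2t_L$. The
Cauchy--Schwarz inequality gives
\begin{equation}
\Big||\bar L|-\sqrt{1-4t_L^2}\,|L|\Big|\le2t_L\sqrt{b_L}.\label{eq:CS}
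\end{equation}
\end{itemize}

If the radiative rates conserve CP, Eqs.~\eqref{eq:R0} and \eqref{eq:norm} give
$R=0$, that is
\begin{equation}
\alpha^2+\beta^2=\bar\alpha^2+\bar\beta^2 .\label{eq:sumrule}
\end{equation}
With $\beta/\alpha=\tan(\delta+\xi)$ and
$\bar\beta/\bar\alpha=\tan(\delta-\xi)$ this is Eq.~\eqref{eq:DHP}. For the $\Xi$
that relation thus needs no $\Delta I=\frac12$ rule, and $R$ is its entire
correction. We keep $R$ in the formulae and bound it in Sec.~\ref{sec:tools}.

\subsection{$J/\psi\to\Xi\bar\Xi\to[\Lambda\pi][\bar\Lambda\pi]$}
\label{sec:Xi}

For the charged pair BESIII measures \cite{BESXM}
\begin{align}
\alpha&=-0.3813\pm0.0026\pm0.0005,\nonumber\\
\bar\alpha&=+0.3873\pm0.0026\pm0.0006,\nonumber\\
\phi&=(-0.8\pm7.2\pm1.0)\cdot10^{-3},\nonumber\\
\bar\phi&=(+2.0\pm7.2\pm0.6)\cdot10^{-3},\label{eq:dataM}
\end{align}
and for the neutral pair \cite{BESX0}
\begin{align}
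\alpha&=-0.3750\pm0.0034\pm0.0016,\nonumber\\
\bar\alpha&=+0.3790\pm0.0034\pm0.0021,\nonumber\\
\phi&=(+5.1\pm9.6\pm1.8)\cdot10^{-3},\nonumber\\
\bar\phi&=(-5.3\pm9.7\pm1.9)\cdot10^{-3}.
\end{align}
Angles are in radians. We treat all quoted results as unbiased and Gaussian,
with the two errors added in quadrature. A subscript $e$ marks a measured
central value.

All four values of $|\alpha|$ exceed $1/\sqrt8=0.354$ by more than five standard
deviations, so we take $\alpha^2,\bar\alpha^2\ge1/8$. Then
\begin{equation}
0\le g\le\frac{1-\alpha^2}{4\alpha^2}\sin^2\phi\le c\,\phi^2,
\qquad c=\frac74 ,\label{eq:g}
\end{equation}
and likewise for $\bar g$. Errors on the angles thus enter only quadratically.
This is the origin of the gain.

Let $\sigma$ and $\bar\sigma$ be the errors of the two angles, and put
\begin{equation}
m=|\phi_e|+1.645\,\sigma,\qquad
\bar m=|\bar\phi_e|+1.645\,\bar\sigma .
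\end{equation}
\emph{The interval}
\begin{equation}
-c\,m^2\le a_\Xi-R\le c\,\bar m^2\label{eq:CIXi}
\end{equation}
\emph{has at least 95\% coverage, for all true angles and any correlation
between the two measurements.}

To see this, note that $\bar m\ge s\bar\phi_e+1.645\,\bar\sigma$, where $s=\pm1$
is the sign of the true $\bar\phi$. The variable $s\bar\phi_e$ is Gaussian with
mean $|\bar\phi|$, so $\bar m\ge|\bar\phi|$ with probability at least 95\%. Now
suppose the true values satisfy $\bar g\ge g$. By Eq.~\eqref{eq:id} the left
inequality in \eqref{eq:CIXi} always holds. The right one holds whenever
$\bar m\ge|\bar\phi|$, since $\bar g-g\le c\bar\phi^2$. If $\bar g<g$, exchange
the two sides. For given true values only one end can fail, which is why the
one-sided quantile is enough.

For the $\Xi^-$ we have $m=12.76\cdot10^{-3}$ and $\bar m=13.89\cdot10^{-3}$.
For the $\Xi^0$ we have $m=21.17\cdot10^{-3}$ and $\bar m=21.56\cdot10^{-3}$.
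Rounding outwards, the limits at 95\% confidence level (CL) are
\begin{align}
-2.9\cdot10^{-4}&<A^{\Xi^-}_{\rm CP}-R_{\Xi^-}<3.4\cdot10^{-4},
\label{eq:resM}\\
-7.9\cdot10^{-4}&<A^{\Xi^0}_{\rm CP}-R_{\Xi^0}<8.2\cdot10^{-4}.
\end{align}

\subsection{$\Lambda\to p\pi^-$ from the chain
$\Xi^-\to\Lambda\pi^-\to p\pi^-\pi^-$}
\label{sec:L}

Put $h={\rm artanh}\,A_{\Xi\Lambda}$. The definition \eqref{eq:hyper} gives
$h=a_\Xi+a_\Lambda$ exactly. With Eqs.~\eqref{eq:id} and \eqref{eq:g},
\begin{equation}
h-c\,\bar\phi^2\le a_\Lambda+R_{\Xi^-}\le h+c\,\phi^2 .\label{eq:sand}
\end{equation}
HyperCP provides $h_e=0.0$ with $\sigma_h=6.74\cdot10^{-4}$, independently of
BESIII. For $z=1.96$ define
\begin{align}
a_+&=h_e+z\sigma_h+\frac{c\,\phi_e^2}{1-2zc\,\sigma^2/\sigma_h},\nonumber\\
a_-&=h_e-z\sigma_h-\frac{c\,\bar\phi_e^2}{1-2zc\,\bar\sigma^2/\sigma_h}.
\label{eq:apm}
\end{align}
\emph{If both denominators are positive, $[a_-,a_+]$ covers
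$a_\Lambda+R_{\Xi^-}$ with probability at least 95\%, for all true values.}

The proof is an elementary convexity argument. Use the coordinates
$\theta=(h/\sigma_h,\phi/\sigma)$, so that $\theta_e-\theta$ is a standard
Gaussian vector. The function $F=h+c\phi^2$ is convex in $\theta$. Let
$F_{\max}$ be its maximum on the disk of radius $z$ around $\theta_e$, and let
$v\ne0$ be its gradient at the true point. Then
\begin{equation}
F_{\max}\ge F\Big(\theta_e+\frac{zv}{|v|}\Big)\ge F(\theta)+|v|\,(Z+z),
\end{equation}
where $Z=v\cdot(\theta_e-\theta)/|v|$ is a standard Gaussian. Hence
$F_{\max}\ge F(\theta)$ with probability at least 97.5\%.

A point $\theta_e+(x,y)$ of the disk has $x\le\sqrt{z^2-y^2}\le z-y^2/(2z)$.
Therefore
\begin{equation}
F_{\max}\le h_e+z\sigma_h+\max_y
\Big\{c(\phi_e+\sigma y)^2-\frac{\sigma_hy^2}{2z}\Big\}.
\end{equation}
The quadratic is concave when the denominator in Eq.~\eqref{eq:apm} is positive,
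and the right-hand side then equals $a_+$. By Eq.~\eqref{eq:sand} the upper limit
fails with probability at most 2.5\%. The same argument for $-h+c\bar\phi^2$
handles the lower limit. Adding the two failure probabilities completes the
proof.

With Eq.~\eqref{eq:dataM} the denominators are $0.46$ and $0.47$. The last terms
in Eq.~\eqref{eq:apm} are $0.02\cdot10^{-4}$ and $0.15\cdot10^{-4}$, while
$z\sigma_h=13.2\cdot10^{-4}$. At 95\% CL we obtain
\begin{equation}
-13.4\cdot10^{-4}<A^\Lambda_{\rm CP}+R_{\Xi^-}<13.3\cdot10^{-4}.
\label{eq:resL}
\end{equation}
This interval is only 1\% wider than the one for the sum $A_{\Xi\Lambda}$. When
$R$ is negligible, the full HyperCP precision applies to the $\Lambda$ alone.

The limit can be expressed as one on the weak phase. To leading order in the
$\Delta I=\frac12$ rule, Eq.~\eqref{eq:DHP} holds for $\Lambda\to p\pi^-$ with
the $\pi N$ phase difference $|\delta|=7.3^\circ$ \cite{VALENCIA}. For $R=0$ this
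gives
\begin{equation}
|\xi_\Lambda|<1.1\cdot10^{-2}\qquad(95\%\ {\rm CL}).
\end{equation}

\subsection{Summary from the data}

\begin{table*}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lccccc}
\hline\hline
Decay & Direct & This work, $R=0$ & Gain &
This work, $|R|<9.2\cdot10^{-4}$ & Gain\\
\hline
$\Xi^-\to\Lambda\pi^-$ & $[-173,\,17]$ & $[-2.9,\,3.4]$ & 30 &
$[-12.1,\,12.6]$ & 7.7\\
$\Xi^0\to\Lambda\pi^0$ & $[-195,\,87]$ & $[-7.9,\,8.2]$ & 17 & -- & --\\
$\Lambda\to p\pi^-$, vs.\ best single result & $[-114,\,56]$ &
$[-13.4,\,13.3]$ & 6.4 & $[-22.6,\,22.5]$ & 3.8\\
$\Lambda\to p\pi^-$, vs.\ average & $[-62,\,50]$ &
$[-13.4,\,13.3]$ & 4.2 & $[-22.6,\,22.5]$ & 2.5\\
\hline\hline
\end{tabular*}
\caption{Intervals for $A_{\rm CP}$ at 95\% CL, in units of $10^{-4}$. The direct
intervals are those of the measurements listed in Sec.~\ref{sec:land}. The gain
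is the ratio of the widths. The case $R=0$ neglects CPV in radiative decays. The
last two columns allow any CPV in $\Xi^-\to\Sigma^-\gamma$, with
Eq.~\eqref{eq:Rmax} taken as a fixed bound.}
\label{tab:res}
\end{table*}

Table~\ref{tab:res} compares the limits with the direct measurements. To reach
the precision of Eq.~\eqref{eq:resL}, the analysis behind Eq.~\eqref{eq:dirL}
would need about forty times more data. Three comments are needed.
\begin{itemize}
\item The limits are indirect, since they assume CPT invariance and unitarity.
The direct value \eqref{eq:dirXi} becomes a check of Eq.~\eqref{eq:sumrule} and
agrees with it at $1.6\sigma$.
\item For the $\Xi$ we improve the limit on $A_{\rm CP}$, but not the one on the
weak phase, which BESIII already extracts from $\phi+\bar\phi$. For the $\Lambda$
both improve.
\item Everything rests on the BESIII angles. HyperCP found
$\phi=(-2.39\pm0.64\pm0.64)^\circ$ for the $\Xi^-$ \cite{HYPERPHI}, more than
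$2\sigma$ away. The weighted mean of the two experiments is
$(-8.0\pm6.6)\cdot10^{-3}$. Using it moves the lower end of Eq.~\eqref{eq:resM}
to about $-6\cdot10^{-4}$ and the upper end of Eq.~\eqref{eq:resL} to about
$15\cdot10^{-4}$. Most of the gain would be lost if $\delta$ were as large as in
Ref.~\cite{HUANG}, but BESIII excludes that value by $11.8\sigma$ \cite{BESXM}.
\end{itemize}

\section{Comments about tools: radiative re-scattering}
\label{sec:tools}

It remains to bound $R$. From $\alpha^2\ge1/8$ we get $(1-|\gamma|)/2>0.0322$.
If the $\Lambda\pi$ branching ratios exceed 98\%, all of $|L|^2$ and $|\bar L|^2$
therefore exceed $1/32$. Equations~\eqref{eq:R0} and \eqref{eq:norm}, with
$|\ln(x/y)|\le|x-y|/\min(x,y)$, give
\begin{equation}
|R|\le8\,\big(|b_S-\bar b_S|+|b_P-\bar b_P|\big).\label{eq:R1}
\end{equation}
No hadronic model enters here. The two-body radiative mode of the $\Xi^-$ is rare
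\cite{PDG}:
\begin{equation}
b\equiv{\rm BR}(\Xi^-\to\Sigma^-\gamma)=(1.27\pm0.23)\cdot10^{-4}.
\label{eq:b}
\end{equation}
Even a 1\% CP difference in both of its partial rates contributes only about
$10^{-5}$ to $R$. To affect Eq.~\eqref{eq:resM} noticeably, the difference must
be of order 10\%.

We know of no measurement that excludes this, so we also treat arbitrary CPV in
this mode. Put $\eta=\sqrt{1-4t_L^2}$ and $x=2t_L\sqrt{b_L}/|L|$. By
Eq.~\eqref{eq:CS}, $|\bar L/L|$ lies between $\eta-x$ and $\eta+x$. For $x<\eta$
one has $\eta+x\le1/(\eta-x)$. Hence
\begin{equation}
|R|\le-\frac12\sum_L\ln\Big(\sqrt{1-4t_L^2}-\frac{2t_L\sqrt{b_L}}{|L|}\Big).
\label{eq:R2}
\end{equation}
This needs no input on the antihyperon. Expanding, and using the Cauchy--Schwarz
inequality with $b_S+b_P=b$, we find
\begin{equation}
|R|\le t_S^2+t_P^2+\sqrt b\,
\Big(\frac{t_S^2}{|S|^2}+\frac{t_P^2}{|P|^2}\Big)^{1/2},\label{eq:R3}
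\end{equation}
up to relative corrections below $10^{-3}$ for the values used here. In this step
we keep only $\Sigma^-\gamma$. Re-scattering through $\Lambda\pi^-\gamma$ with a
hard photon is suppressed by three-body phase space and is neglected; it is
covered by Eq.~\eqref{eq:R1}.

The $t_L$ do not involve the weak interaction. They are given by the $J=\frac12$
multipoles of $\gamma\Sigma^-\to\Lambda\pi^-$ at the $\Xi^-$ mass. There the
photon momentum is $k=118.4$ MeV, and the pion has momentum $q=139.5$ MeV, energy
$\omega=197.3$ MeV and velocity $v_\pi=0.707$. The $J=\frac12$ cross sections are
$(2\pi/k^2)\,t_L^2$. Comparing them with $4\pi(q/k)|E_{0+}|^2$ and
$4\pi(q/k)|M_{1-}|^2$ gives
\begin{equation}
t_S=\sqrt{2qk}\,|E_{0+}|,\qquad t_P=\sqrt{2qk}\,|M_{1-}| .
\end{equation}

At leading order in the heavy-baryon chiral expansion only the contact term and
the pion pole contribute, as for charged pions on nucleons \cite{CGLN}:
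\begin{align}
{\cal F}&=iG\Big[\bm\sigma\cdot\bm\epsilon+
\frac{\bm\sigma\cdot(\bm k-\bm q)\;\bm q\cdot\bm\epsilon}
     {k\omega-\bm k\cdot\bm q}\Big],\nonumber\\
G&=\frac{e\,g_{\Sigma\Lambda}}{4\pi\sqrt2F_\pi}\,
\frac{\sqrt{M_\Lambda M_\Sigma}}{M_\Xi}.
\end{align}
We use $F_\pi=92.2$ MeV and the axial coupling $g_{\Sigma\Lambda}\simeq0.6$ of
$\Sigma^-\to\Lambda e^-\bar\nu$, so that $G=0.97\cdot10^{-4}\,{\rm MeV}^{-1}$.
With $w=\hat{\bm k}\cdot\hat{\bm q}$ the amplitudes of Ref.~\cite{CGLN} are
$F_1=G$, $F_2=0$, $F_3=Gv_\pi/(1-v_\pi w)$ and $F_4=-(q/k)F_3$. The projections
are
\begin{align}
E_{0+}&=\frac12\int_{-1}^1\!dw\,\Big[F_1-wF_2+\frac{1-w^2}{2}F_4\Big],
\nonumber\\
M_{1-}&=\frac12\int_{-1}^1\!dw\,\Big[F_2-wF_1+\frac{1-w^2}{2}F_3\Big].
\end{align}
They give $E_{0+}=G(1-qI/k)$ and $M_{1-}=GI$, where
\begin{equation}
I=\frac1{2v_\pi}-\frac{1-v_\pi^2}{4v_\pi^2}\ln\frac{1+v_\pi}{1-v_\pi}=0.266 .
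\end{equation}
Thus
\begin{equation}
t_S\simeq0.0121,\qquad t_P\simeq0.0047 .\label{eq:t}
\end{equation}

There is a check. Equation~\eqref{eq:dataM} gives $|S|=0.980$ and $|P|=0.194$.
If CP is conserved, the $\Lambda\pi$ intermediate state gives an absorptive
contribution to the radiative decay \cite{KS}. It amounts to
$\sum_Lt_L^2|L|^2\simeq1.4\cdot10^{-4}$, which is compatible with
Eq.~\eqref{eq:b} and leaves little room for a larger $t_S$.

Equation~\eqref{eq:t} is a leading-order estimate and not a strict bound. To
allow for recoil and magnetic terms we take $t_S\le0.016$ and $t_P\le0.008$,
about 30\% and 70\% higher. With $b\le1.73\cdot10^{-4}$, $|S|\ge0.97$ and
$|P|\ge0.19$, Eq.~\eqref{eq:R3} yields
\begin{equation}
|R_{\Xi^-}|<(3.2+6.0)\cdot10^{-4}=9.2\cdot10^{-4}\label{eq:Rmax}
\end{equation}
for any CPV in $\Xi^-\to\Sigma^-\gamma$. The central inputs give
$4.7\cdot10^{-4}$. Adding Eq.~\eqref{eq:Rmax} linearly to Eqs.~\eqref{eq:resM}
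and \eqref{eq:resL} gives the last columns of Table~\ref{tab:res}. Even then both
limits are well below the direct ones.

The radiative branching ratios of the $\Xi^0$ add up to about $5\cdot10^{-3}$.
Equations~\eqref{eq:R1} and \eqref{eq:R2} apply there too, but we have not
evaluated the neutral multipoles and quote no analogue of Eq.~\eqref{eq:Rmax}.
For the $\Lambda$ and the $\Sigma^+$ two $N\pi$ channels are open, so
Eq.~\eqref{eq:sumrule} need not hold channel by channel.

\section{About the future}

The limits found here remain above the SM expectations. For the $\Lambda$,
Eq.~\eqref{eq:resL} is within a factor of two of the largest effects discussed
for chromomagnetic operators \cite{SALONE}. We see three ways to go further. The
numbers below are estimates of statistical errors only.

A super tau-charm factory with $3.4\cdot10^{12}$ $J/\psi$ would reduce the errors
of $\phi$ and $\bar\phi$ to $3.9\cdot10^{-4}$. Equation~\eqref{eq:id} reads
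$a_\Xi-R\simeq1.44\,(\bar\phi^2-\phi^2)$. For angles below $0.014$, as the
present data indicate, its error is at most about $2\cdot10^{-5}$. The projection
for the direct measurement is $2.6\cdot10^{-4}$ \cite{SALONE,VALENCIA}.

At a hadron collider Eq.~\eqref{eq:ratio} can be used without knowing the
$J/\psi$ polarization, after correcting for acceptance. The averages of
Sec.~\ref{sec:triple}, together with $[V_iV_ju_k]=0$, give
$\langle T^2\rangle=2/9$. By Eq.~\eqref{eq:mom},
$|\langle U\rangle|\simeq0.036$, so $N$ pairs determine a small $\phi$ to
$13/\sqrt N$. For the $\Lambda$ pairs are not needed at all. By
Eq.~\eqref{eq:sand}, a better measurement of $A_{\Xi\Lambda}$ with unpolarized
cascades improves $A^\Lambda_{\rm CP}$ down to a few times $10^{-4}$, using the
angles that are already known.

Both routes need control of $R$. The third task is therefore to compare the rates
and decay asymmetries of $\Xi^-\to\Sigma^-\gamma$ and
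$\bar\Xi^+\to\bar\Sigma^+\gamma$. A modest precision would already test the large
radiative CPV that separates the two cases in Table~\ref{tab:res}.

\end{document}
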